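# Compressed Sensing from Low Frequencies: A Sweeping Algorithm, Finite-Size Limits, and Threshold Achieving Fourier Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** With seeded measurement matrices, a signal of length $N$ having $K=\rho_0N$ non-zero components can be reconstructed efficiently from $K+o(N)$ measurements. We prove that $K+O(N^{1/3}\log^{4/3}N)$ measurements are enough, and that they can simply be the lowest Fourier coefficients of the signal on a slightly refined frequency grid. The algorithm is deterministic and uses no signal model. On almost every support, it exactly recovers all signals whose non-zero magnitudes lie between $1/\mathrm{poly}(N)$ and $\mathrm{poly}(N)$. For iid signals with continuous amplitudes, it attains both the optimal threshold and the optimal $\sqrt N$ correction to it, over all matrices and decoders. We also show that the low-frequency rows of the ordinary discrete Fourier transform reach the threshold without any seed. Finally, we give a Fourier design with finite noise sensitivity at every rate above the threshold.

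## I. INTRODUCTION

### A. Background

In compressed sensing one observes $\mathbf y=\mathbf F\mathbf s$, where $\mathbf F$ is an $M\times N$ matrix and $\mathbf s$ has $K$ non-zero components. For generic real amplitudes, $M\ge K$ is necessary and an exhaustive search succeeds with $M=K+1$. The question is how close an efficient algorithm can come to this count.

Krzakala, Mézard, Sausset, Sun and Zdeborová [1,2] answered it to leading order. They combined belief propagation with random block matrices in which an oversampled seed starts a reconstruction wave. Their asymptotic analysis and simulations indicate success at every rate $\alpha=M/N$ above the density $\rho_0$, even with a mismatched signal model. Donoho, Javanmard and Montanari [3] proved threshold achievement when the signal distribution is known.

These results send $N$ to infinity before the number of blocks. They therefore leave the excess $M-K$ as an unquantified $o(N)$, and they give a vanishing mean-squared error rather than exact recovery. They also require an apparatus that realizes a designed random matrix. Adapting the construction to physically constrained measurements was posed as a problem in [1].

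### B. Our main results

We address these three points together. All results are proved, and none relies on simulation.

- **A sweeping algorithm.** In Sec. II we reconstruct the signal from its two ends inwards, by thresholding minimum-norm solutions. Sec. III gives an explicit condition on the support under which no error is made.

- **An excess of order $N^{1/3}$.** If the non-zero magnitudes lie in $[1/R,R]$, then
$$M\ \ge\ K+C\,(N^2/K)^{1/3}\log^{4/3}(NR)\tag{1}$$
low-frequency measurements give exact recovery on almost every support, for all such amplitudes at once (Theorem 1, Sec. IV A).

- **Optimal finite-size scaling.** This excess is smaller than the fluctuations of $K$ in an iid signal. The limiting success probability is therefore optimal throughout the critical window $M=\rho_0N+O(\sqrt N)$ (Sec. IV B).

- **Reconstruction without a seed.** The lowest $\rho_0N+Ne^{-c(\log N)^{1/3}}$ rows of the ordinary $N$-point Fourier transform also suffice. All sites are then equivalent, and a fluctuation of the signal supplies the nucleus (Theorem 2, Sec. V).

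- **Noise.** For every $\alpha>\rho_0$, a modified set of frequencies gives a mean-squared error at most proportional to the noise variance, uniformly in $N$ (Theorem 3, Sec. VI). The constant is large, and we do not improve on the noisy error of [1,3].

We now define the matrices. Label the sites by $t\in\{-\frac{N-1}2,\dots,\frac{N-1}2\}$, with unit spacing. For $M=2m+1\le N$ and a period $L\ge N$, the matrix $\mathbf F=\mathbf F(M,L)$ has rows
$$\frac1{\sqrt L},\qquad \sqrt{\frac2L}\cos\frac{2\pi\mu t}L,\qquad \sqrt{\frac2L}\sin\frac{2\pi\mu t}L,\qquad \mu=1,\dots,m.\tag{2}$$
Thus $M$ counts real numbers. The choice $L=N$ gives the discrete Fourier transform. In Theorem 1 we take $L=(1+\gamma)N$, with any fixed $\gamma\in(0,1]$. In imaging terms, the field of view is slightly larger than the object.

### C. Related works

- Spatial coupling was brought to compressed sensing in [4], and the information-theoretic limits are treated in [5]. The theorem of [3] covers general priors, through their information dimension. We consider only sparse signals. Exact recovery with probability tending to one is stated as open for the scheme of [3].

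- Javanmard and Montanari [6] implemented coupling with Gabor measurements and observed the threshold numerically. In their experiments, randomly chosen Fourier rows did not reach it. Polarization gives deterministic partial Hadamard matrices that attain the leading-order limit for a known source distribution [7,8].

- For consecutive Fourier coefficients, Prony's method needs about $2K$ measurements. The kernel of (2) is a Reed–Solomon code, and list decoding [9] was applied to compressed sensing in [10]. The radius of [9] corresponds to $\alpha=2\rho_0-\rho_0^2$. Recent algorithms [11,12] list decode Reed–Solomon codes over prime fields at any fixed gap to capacity, with a running-time exponent that depends on the gap. Our argument is analytic and uses the magnitudes of the components. It allows a relative gap $N^{-2/3+o(1)}$ with a fixed exponent.

- For rational amplitudes with bounded denominators, lattice reduction needs only one very precise measurement [13]. Our amplitudes range over a continuum.

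- Several of our tools are classical. Polynomials of degree about $\sqrt N$ that isolate the end of an interval appear in Littlewood-type problems [14]. Balayage, and the replacement of a measure by its quantiles, are standard in potential theory [15]. Successive deletion of columns is backward elimination [16]. The picture of a growing nucleus comes from [1,2]. Sec. VI uses concatenation [17], periodic sampling [18], and the Bourgain–Tzafriri theorem in the form given by Tropp [19].

## II. RECONSTRUCTION FROM LOW FREQUENCIES

### A. The setting and the limit for arbitrary matrices

Write $S$ for the support of $\mathbf s$, and $K=|S|$. An *iid signal* has independent components with law $(1-\rho_0)\delta+\rho_0\phi_0$, where $0<\rho_0<1$ and $\phi_0$ has no atom at zero. We call $\phi_0$ *regular* if it has a bounded density and a finite second moment. Measurements are noiseless until Sec. VI. The constant $C$ may change from line to line.

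If $\phi_0$ has a density, every matrix chosen independently of $\mathbf s$ and every measurable decoder satisfy
$$\mathbb P(\text{exact recovery})\le\mathbb P(K\le M).\tag{3}$$
This is the usual dimension count (cf. [5]). On a support with $K>M$, the correctly decoded amplitude vectors meet each fiber of $\mathbf F$ in at most one point. By Fubini's theorem they form a null set.

The row space of (2) consists of the real trigonometric polynomials of period $L$ and degree at most $m$. These interpolate arbitrary values at $M$ sites, so *any $M$ columns of $\mathbf F$ are linearly independent*.

### B. The sweeping algorithm

For a set $Z$ of sites declared to be zero, let $\mathbf x(Z)$ be the minimum-norm least-squares solution of $\mathbf F\mathbf x=\mathbf y$ subject to $\mathbf x_Z=0$. The algorithm is:

1. Set $Z=\emptyset$.
2. For $d=\frac{N-1}2,\frac{N-3}2,\dots$, as long as $d\ge1$, compute $\mathbf x(Z)$. Add to $Z$ each of the two sites $t=\pm d$ at which $|x_t|<1/(2R)$.
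3. Return $\mathbf x(Z)$.

A direct implementation takes $O(N^4)$ arithmetic operations.

Whenever $Z\cap S=\emptyset$, the error $\mathbf h=\mathbf s-\mathbf x(Z)$ is the orthogonal projection of $\mathbf s$ on the vectors of $\ker\mathbf F$ that vanish on $Z$. Hence
$$\mathbf h_Z=0,\qquad \|\mathbf h\|_2\le\|\mathbf s\|_2,\qquad \sum_tf(t)h_t=0\tag{4}$$
for every trigonometric polynomial $f$ of degree at most $m$.

## III. ANALYSIS OF THE RECONSTRUCTION FRONT

### A. Why does the front advance?

Suppose that the sites $|t|>d$ have been classified correctly, and let $T$ be the non-zero ones among them. By (4), $h_d$ is small if some $f$ equals one at $d$, vanishes on $T$, and is small on the other undecided sites. This filter may be arbitrarily large on the known zeros. It is used only in the proof.

The degree needed for the filter depends on the positions of the points of $T$. For $d<|t|<L/2$, define a weight and the associated *load*:
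$$w_d(t)=\frac1{\cos(\pi d/L)}\sqrt{\frac{\sin(\pi(t+d)/L)}{\sin(\pi(t-d)/L)}},\qquad \Lambda_d(T)=\max_{\pm}\sum_{t\in T}w_d(\pm t).\tag{5}$$

**Lemma 1.** *Let $1\le d<L/2$, and let $T$ be a finite subset of $\{d<|t|<L/2\}$. Let $n\ge1$ and $k\ge0$ be integers with $2n\ge\Lambda_d(T)$. There is a real trigonometric polynomial $f$ of period $L$ and degree at most $n+k$ such that $f(d)=1$, $f=0$ on $T$, and*
$$\max_{[-d,\,d-1]}|f|\le30D^2e^{-k\sqrt\beta},\qquad D=\frac{2n}{\cos(\pi d/L)},\quad \beta=\frac2L\cot\frac{\pi d}L.\tag{6}$$

The load is invariant under reflection, so the mirror statement holds at $-d$.

### B. Construction of the filter

We prove Lemma 1 in four steps.

*Change of variable.* Put $\kappa=\cot(\pi d/L)$ and $v=\kappa\tan(\pi t/L)$. The interval $[-d,d]$ becomes $[-1,1]$. A point with $d<|t|<L/2$ becomes a real number $c_t$ with $|c_t|>1$, and
$$\cos(\pi d/L)\,w_d(t)=\sqrt{\frac{c_t+1}{c_t-1}}.\tag{7}$$
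Since $v^2+\kappa^2=\kappa^2/\cos^2(\pi t/L)$, any expression $p(v)/(v^2+\kappa^2)^n$ with $\deg p\le2n$ is a form of degree $2n$ in $\sin(\pi t/L)$ and $\cos(\pi t/L)$. It is therefore a trigonometric polynomial of degree at most $n$.

*A positive measure.* For $c\notin[-1,1]$ there is a probability measure $\nu_c$ on $[-1,1]$, the balayage of $c$, such that
$$\int\log|v-v'|\,d\nu_c(v')=\log|v-c|+\text{const},\qquad v\in[-1,1].\tag{8}$$
Appendix A derives the densities needed here. The measure $\sigma=2n\nu_{i\kappa}-\sum_{t\in T}\nu_{c_t}$ has density $g(v)/(\pi\sqrt{1-v^2})$, where
$$g(v)=\frac{2n\kappa\sqrt{1+\kappa^2}}{\kappa^2+v^2}-\sum_{t\in T}\frac{\sqrt{c_t^2-1}}{|c_t-v|}.$$
The first term lies between $2n\cos(\pi d/L)$ and $D$. The sum is convex in $v$, so it is largest at $v=\pm1$. By (7), its maximum is $\cos(\pi d/L)\Lambda_d(T)$.

Thus $0\le g\le D$, and $\sigma$ is a positive measure of integer mass $J=2n-|T|$. On $[-1,1]$ its potential is
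$$U(v)=\int\log|v-v'|\,d\sigma(v')=n\log(v^2+\kappa^2)-\sum_{t\in T}\log|v-c_t|+\text{const}.\tag{9}$$

*From the measure to zeros.* We construct a polynomial $q$ of degree $J$ with
$$|q(1)|\ge e^{U(1)},\qquad |q(v)|\le15D^2e^{U(v)}\quad\text{on }[-1,1].\tag{10}$$
If $J=0$, take $q=1$. Otherwise choose $-1=v_0<\dots<v_J=1$ so that each $I_j=[v_{j-1},v_j]$ has $\sigma$-mass one, and set $q(v)=\prod_{j=0}^{J-1}(v-v_j)$. The point of $I_j$ farthest from $1$ is $v_{j-1}$, which gives the first inequality.

For the second, let $v\in I_r$. The points nearest to $v$ in the other $J-1$ intervals are exactly $v_1,\dots,v_{J-1}$. Since $|v-v_0|\le2$,
$$\log|q(v)|\le\log2+U(v)+\int_{I_r}\log\frac1{|v-v'|}\,d\sigma(v').$$
An interval of length $2\ell\le2$ has arcsine measure at most $\frac2\pi\arcsin\sqrt\ell\le\sqrt\ell$, and hence $\sigma$-mass at most $D\sqrt\ell$. The last integral is therefore at most
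$$\int_0^\infty\min(1,De^{-z/2})\,dz=2\log D+2.$$
As $2e^2<15$, this proves (10).

Now set
$$P(t)=\frac{q(v)\prod_{t'\in T}(v-c_{t'})}{(v^2+\kappa^2)^n}.$$
This has degree at most $n$ and vanishes on $T$. By (9), $|P|$ is a constant multiple of $|q|e^{-U}$ on $[-d,d]$. Hence $P(d)\ne0$, and $|P|\le15D^2|P(d)|$ on that interval.

*Isolating the end point.* Let $\mathsf T_{2k}$ be the Chebyshev polynomial, and put
$$Q(t)=\mathsf T_{2k}\!\left(\frac{\sin(\pi(t+\frac12)/L)}{\sin(\pi(d-\frac12)/L)}\right).$$
This is a trigonometric polynomial of degree $k$, and $|Q|\le1$ on $[-d,d-1]$. At $t=d$ the argument exceeds one by
$$\frac{2\cos(\pi d/L)\sin(\pi/2L)}{\sin(\pi(d-\frac12)/L)}\ge\beta.$$
Since $\beta\le2/(\pi d)<1$, we get $Q(d)\ge\frac12(1+\sqrt{2\beta})^{2k}\ge\frac12e^{k\sqrt\beta}$. The function $f=PQ/(P(d)Q(d))$ satisfies (6). ∎

### C. A deterministic condition for exact reconstruction

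Here and in Sec. IV A, $L=(1+\gamma)N$ and constants depend only on $\gamma$. Write $\Lambda_d$ for the load of $S\cap\{|t|>d\}$.

**Lemma 2.** *There is a constant $C_1$ with the following property. Suppose that $M\ge K+2$ and that, at every step of the sweep,*
$$M\ge\Lambda_d+C_1\sqrt d\,\log(NR).\tag{11}$$
*Then the algorithm recovers every signal with support $S$ and non-zero magnitudes in $[1/R,R]$.*

To prove this, note that $d\le N/2$ gives $\cos(\pi d/L)\ge\gamma/2$ and $\beta\ge\gamma/(\pi d)$. Convexity of the tangent gives
$$|c_t|\ge|t|/d.\tag{12}$$
By (7), $w_d\le C\sqrt N$ on the sites. With $n=\max(1,\lceil\Lambda_d/2\rceil)$ we therefore have $D\le CN^{3/2}$. Taking $k=\lceil C\sqrt d\log(NR)\rceil$ makes the bound (6) at most $1/(4NR^2)$. Condition (11) ensures that $n+k\le m$.

Assume inductively that all earlier decisions were correct. In the sum (4), each site with $|t|>d$ has either $h_t=0$ or $f(t)=0$. Since $\|\mathbf h\|_1\le\sqrt N\|\mathbf s\|_2\le NR$, we obtain
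$$|h_{\pm d}|\le\frac1{4R}.\tag{13}$$
Both new decisions are therefore correct. At the end, the complement of $Z$ consists of $S$ and at most two central sites. These columns are independent, so $\mathbf x(Z)=\mathbf s$. ∎

## IV. THE NUMBER OF MEASUREMENTS

### A. Typical supports and arbitrary amplitudes

**Theorem 1.** *For every $\gamma\in(0,1]$ there is a constant $C$ such that the following holds for all $N\ge2$ and $1\le K\le N$, and for all but a fraction $N^{-10}$ of the supports $S$ of size $K$. If $R\ge1$ and $M$ satisfies (1), the sweeping algorithm with the matrix $\mathbf F(M,(1+\gamma)N)$ exactly recovers every signal with support $S$ and non-zero magnitudes in $[1/R,R]$.*

The proof compares two terms. The empty part of the field of view lowers the mean load below $K$ by an amount quadratic in $d$. The fluctuations of the load are only of order $\sqrt d$, up to logarithms.

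First let each site belong to $S$ independently with probability $K/N$, and let $\tau_t$ be its indicator. Then
$$\sum_{t\in S,\,|t|>d}w_d(t)-|S|=\sum_t\tau_tb_t,\qquad b_t=\begin{cases}w_d(t)-1,&|t|>d,\\-1,&|t|\le d.\end{cases}$$

*The mean.* By (7), for $d<t<L/2$,
$$W(t):=w_d(t)+w_d(-t)=\frac2{\cos(\pi d/L)}\,\frac{c_t}{\sqrt{c_t^2-1}}.$$
This function is decreasing and is at least $2/\cos(\pi d/L)$. The substitution $z^2=\tan^2(\pi t/L)-\tan^2(\pi d/L)$ gives
$$\int_d^{L/2}W(t)\,dt=\frac{2L}{\pi\cos(\pi d/L)}\int_0^\infty\frac{dz}{z^2+\cos^{-2}(\pi d/L)}=L.$$
The sum of $W$ over the sites $t>d$ is at most $\int_d^{N/2}W$, which is at most $L-(L-N)/\cos(\pi d/L)$. Using $1/\cos x\ge1+x^2/2$ and $L\le2N$, we find
$$\sum_tb_t\le-\gamma N\left(\frac1{\cos(\pi d/L)}-1\right)\le-\frac{\gamma d^2}N.\tag{14}$$

*The fluctuations.* For $|t|=d+j$ with $j\ge1$, Eqs. (7) and (12) give
$$|b_t|\le\frac2\gamma\left(\sqrt{1+2d/j}-1\right)+\frac{Cd^2}{N^2}\le\frac2\gamma\min\left(\sqrt{\frac{2d}j},\frac dj\right)+\frac{Cd^2}{N^2}.$$
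Summing separately over $j\le d$ and $j>d$, and adding the $2d+1$ central sites, yields $\sum_tb_t^2\le Cd\log N$.

By Hoeffding's inequality, $\sum_t\tau_tb_t$ exceeds its mean by more than $x$ with probability at most $\exp(-2x^2/\sum_tb_t^2)$. For $x=C\sqrt d\log N$ this is at most $N^{-13}$.

Take a union bound over the at most $N$ choices of $d$ and of the sign in (5). Then condition on $|S|=K$. This is the most likely value of $|S|$, so it has probability at least $1/(N+1)$. We conclude that all but a fraction $N^{-10}$ of the $K$-subsets satisfy
$$\Lambda_d\le K-\frac{\gamma Kd^2}{N^2}+C\sqrt d\log N\qquad\text{for all }d.\tag{15}$$

*The worst position of the front.* For $H,G>0$ we have $H\sqrt d-Gd^2\le H^{4/3}G^{-1/3}$, because the left side is negative when $d>(H/G)^{2/3}$. Apply this with $H=C\log(NR)$ and $G=\gamma K/N^2$. Then (1) and (15) imply (11), and Lemma 2 completes the proof. ∎

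For $K=\rho_0N$ and $R$ polynomial in $N$, the excess is $O(N^{1/3}\log^{4/3}N)$. It remains $o(K)$ whenever $K\gg\sqrt N\log(NR)$. If the columns are permuted at random, the conclusion holds for any fixed support with probability at least $1-N^{-10}$.

### B. Optimality in the critical window

**Corollary.** *Let $\mathbf s$ be an iid signal with $\int|\log|x||^9\,\phi_0(dx)<\infty$. Fix $z\in\mathbb R$ and let*
$$M=\rho_0N+z\sqrt{\rho_0(1-\rho_0)N}+o(\sqrt N).$$
*Run the scheme of Theorem 1 with $R=\exp(N^{1/9})$. Its probability of exact recovery is at least $\Phi(z)-o(1)$, where $\Phi$ is the standard normal distribution function. If $\phi_0$ has a density, no matrix and decoder achieve more than $\Phi(z)+o(1)$.*

Indeed, the moment condition and a union bound put all non-zero magnitudes in $[1/R,R]$ with probability $1-o(1)$. Given $K$, the support is uniform. For $K\ge\rho_0N/2$, the excess in (1) is $O(N^{13/27})=o(\sqrt N)$. The central limit theorem for $K$ now gives the first claim, and with (3) it gives the second. ∎

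This decoder knows neither $\rho_0$ nor $\phi_0$. The moment condition holds for every regular $\phi_0$, and also for the $\pm1$ amplitudes used as a mismatched test in [1].

## V. RECONSTRUCTION WITHOUT A SEED

So far the empty part of the field of view has served as a seed. For $L=N$ there is no such region, and the row space of $\mathbf F$ is invariant under cyclic shifts. The threshold can nevertheless be reached.

**Theorem 2.** *For an iid signal with regular $\phi_0$, there is $c>0$ such that the following holds. If*
$$M\ge(\rho_0+\varepsilon)N,\qquad\varepsilon=e^{-c(\log N)^{1/3}},$$
*a polynomial-time algorithm with no parameters recovers $\mathbf s$ exactly from $\mathbf F(M,N)\mathbf s$, with probability tending to one.*

### A. Growth of a nucleus

Choose a center, and label the sites by their cyclic offsets $u$ from it, with $|u|\le N/2$. For $T\subset\{u\in\mathbb Z:0<|u|<a\}$, define the local load
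$$\lambda_a(T)=\max_\pm\frac1{\pi a}\sum_{u\in T}\sqrt{\frac{a\pm u}{a\mp u}}.\tag{16}$$
Appendix B deduces the following from Lemma 1.

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $a\ge2$ be an integer, and suppose that*
$$\lambda_a(T)+C_0\frac{\log a}{\sqrt a}\le\alpha\le1.$$
*Then there is a smooth function $f$ on $\mathbb R$, decaying as $O(|u|^{-7})$, whose Fourier transform vanishes at frequencies of modulus at least $\alpha/2$ cycles per site. It satisfies $f(a)=1$, $f=0$ on $T$, and $|f(u)|\le|u|^{-7}$ at all integers $u\ne a$ with $|u|\ge a$.*

The algorithm tries every center and every integer $1\le a_0<N/2$, starting from $Z=\{|u|<a_0\}$. For $a=a_0,\dots,\lceil N/2\rceil-1$, it computes $\mathbf x(Z)$ using the weighted squared norm $\sum_ux_u^2/(1+|u|)^6$. It adds each of $u=\pm a$ to $Z$ if $|x_u|<1/(2a^2)$. Among the final vectors $\mathbf x(Z)$ that solve $\mathbf F\mathbf x=\mathbf y$, it returns a sparsest one.

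For the analysis, fix a large constant $a_0$ depending on $\rho_0$ and $\phi_0$. Call a center a *nucleus* if:

(a) $s_u=0$ for $|u|<a_0$;

(b) every non-zero component obeys $|u|^{-2}\le|s_u|\le|u|^2$;

(c) $\lambda_a(S\cap(-a,a))+C_0\log a/\sqrt a\le\rho_0+\varepsilon$ for $a_0\le a<N/2$.

Consider the run started at a nucleus, and assume that its earlier decisions were correct. By (b), $\mathbf s$ has weighted norm at most $2$, and so does its projection $\mathbf h$. Hence $|h_u|\le2(1+|u|)^3$. This bound persists when $\mathbf h$ is extended periodically to $\mathbb Z$.

Since $\mathbf F\mathbf h=0$, every frequency of $\mathbf h$ is farther than $M/(2N)$ from the integers. Poisson summation gives $\sum_{u\in\mathbb Z}f(u)h_u=0$ for the filter of Lemma 3 and for its mirror version. Consequently
$$|h_{\pm a}|\le2\sum_{|u|\ge a}(1+|u|)^3|u|^{-7}\le Ca^{-3}<\frac1{2a^2}.$$
By induction all decisions are correct. At most one site remains undecided, so this run returns $\mathbf s$ provided $K<M$. That inequality holds with probability tending to one.

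The other runs almost surely produce no competitor. A different solution with at most $K<M$ non-zero components would have a support $S'$ missing some $j\in S$. Column $j$ is not in the span of the columns in $S'$. Given the other components, at most one value of $s_j$ puts $\mathbf y$ in that span. This event has probability zero, and there are finitely many pairs $(S,S')$.

### B. A nucleus exists

Take $\lfloor N^{1/4}\rfloor$ centers whose neighborhoods of radius $A=N^{3/4}/3$ are disjoint. For one center, let $\mathcal E$ be the event that (a)–(c) hold for $|u|,a\le A$. These events are independent for different centers.

We bound $\mathbb P(\mathcal E)$ from below by a change of measure in the neighborhood. Under $\mathbb Q$, the non-zero amplitudes still have law $\phi_0$. Site $u$ is occupied with probability $\rho(u)=0$ if $|u|<a_0$, and otherwise with probability
$$\rho(u)=\min\left\{\rho_0,\ \rho_0+\varepsilon-(C_0+1)\frac{\log|u|}{\sqrt{|u|}}\right\}.$$
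For large $a_0$, this is non-negative and non-decreasing in $|u|$.

For either sign, the weights in (16), taken over all $|u|<a$, sum to $\sum_{|u|<a}1/(\pi\sqrt{a^2-u^2})$. By convexity this is at most the corresponding integral, which is one. Their squares sum to at most $2(1+\log2a)/(\pi^2a)\le\log a/a$.

Each weighted sum thus has $\mathbb Q$-mean at most $\rho(a)$. By Hoeffding's inequality, (c) fails at radius $a$ with probability at most $2a^{-2}$. By regularity, (b) fails at $u$ with probability at most $Cu^{-2}$. Therefore $\mathbb Q(\mathcal E)\ge1/2$ for large $a_0$.

For large $N$ we have $\rho(u)=\rho_0$ when $|u|\ge\varepsilon^{-3}$. The relative entropy is then bounded by
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le\sum_u\frac{(\rho_0-\rho(u))^2}{\rho_0(1-\rho_0)}\le C+C\sum_{2\le u\le\varepsilon^{-3}}\frac{\log^2u}u\le Cc^3\log N.$$
Data processing gives $\mathrm{KL}(\mathbb Q\|\mathbb P)\ge\mathbb Q(\mathcal E)\log(1/\mathbb P(\mathcal E))-\log2$. For small $c$, it follows that $\mathbb P(\mathcal E)\ge N^{-1/8}$. With probability tending to one, $\mathcal E$ therefore occurs at one of the chosen centers.

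For $a>A$ we have $\varepsilon\ge(C_0+1)\log a/\sqrt a$, so the same failure bounds hold under $\mathbb P$ itself. The probability that (b) or (c) fails beyond distance $A$ from any chosen center is $O(N^{1/4}/A)=o(1)$. Hence a nucleus exists with probability tending to one, which proves Theorem 2. ∎

## VI. NOISY MEASUREMENTS

### A. Finite precision

Let $\mathbf y=\mathbf F\mathbf s+\boldsymbol\xi$, and let $\Gamma$ be the largest norm of the pseudo-inverse of a column submatrix of $\mathbf F$. The vector $\mathbf x(Z)$ is linear in $\mathbf y$. By (13), the decisions in Theorem 1 are unchanged if
$$\|\boldsymbol\xi\|_2<\frac1{4R\Gamma}.\tag{17}$$
The final error is then at most $\Gamma\|\boldsymbol\xi\|_2$.

By interlacing of singular values, the maximum defining $\Gamma$ is attained on $M$ columns. The rows of that inverse are the coefficient vectors of trigonometric Lagrange polynomials, and each such polynomial is bounded by $(L/2)^{M-1}$. Hence $\Gamma\le L^M$, and $O(N\log N+\log R)$ bits per measurement suffice.

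This does not give stability at a fixed noise level. For that purpose we apply Theorem 1 to subsignals of fixed length.

### B. Finite noise sensitivity above the threshold

**Theorem 3.** *Consider an iid signal with regular $\phi_0$, and let $\rho_0<\alpha<1$. There are an integer $N_0\le C(\rho_0,\phi_0)(\alpha-\rho_0)^{-3}$ and a constant $C_*$ with the following property. For large multiples $N$ of $N_0$, one can choose at most $\alpha N$ rows of the real Fourier basis of period $2N$ such that, under iid Gaussian noise of any fixed known variance $\Delta\ge0$, a polynomial-time decoder achieves*
$$\frac1N\|\hat{\mathbf s}-\mathbf s\|_2^2\le C_*\Delta$$
*with probability tending to one. The decoder performs $N/N_0$ sweeps of length $N_0$ and solves one further least-squares problem.*

*Splitting the signal.* Put $\eta=(\alpha-\rho_0)/4$ and $N_0=\lceil C\eta^{-3}\rceil$ with $C$ large, and write $N=N_0N_1$. Let $M_0=2m_0+1$ be the least odd integer not below $(\rho_0+\eta)N_0$. Relabel the sites as $j+N_1r$, with $0\le j<N_1$ and $0\le r<N_0$. The sites sharing a value of $j$ form a *class*.

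We first measure the frequencies $\mu=\nu+2N_0l$ modulo $2N$, where $|\nu|\le m_0$ and $0\le l<N_1$. We have
$$e^{i\pi\mu(j+N_1r)/N}=e^{2\pi ilj/N_1}\,e^{i\pi\nu j/N}\,e^{i\pi\nu r/N_0}.$$
An orthogonal transformation of these data therefore gives, for the signal $\mathbf s'$ in each class, an observation $\mathbf y'=\mathbf F'\mathbf s'+\boldsymbol\xi'$ with $\mathbf F'=\mathbf F(M_0,2N_0)$. The noise still has variance $\Delta$, and the classes are independent.

Run the sweep in each class with $R=N_0^{11}$. Let $\mathbf x'$ be its output and $S'$ the complement of its final set $Z$. Choose $\theta$ so that $\mathbb P(\|\boldsymbol\xi'\|_2>\theta\sqrt\Delta)\le N_0^{-10}$. *Accept* the class if
$$|S'|\le M_0-2,\qquad\|\mathbf y'-\mathbf F'\mathbf x'\|_2\le\theta\sqrt\Delta.$$
Let $\Delta_0=(5R\Gamma\theta)^{-2}$, where $\Gamma$ refers to $\mathbf F'$. For $\Delta>\Delta_0$, the estimate $\hat{\mathbf s}=0$ already satisfies the theorem with a suitable $C_*$. Assume from now on that $\Delta\le\Delta_0$.

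*Rejection is rare.* Except with probability $O(N_0^{-10})$, a class has between $\rho_0N_0/2$ and $(\rho_0+\eta/2)N_0$ non-zero components, all with magnitudes in $[1/R,R]$. This follows from Hoeffding's inequality and regularity. Condition (1) then holds by the choice of $N_0$. Theorem 1 and (17) show that the classes are rejected independently, with a probability $\delta\le C(\rho_0,\phi_0)N_0^{-10}$.

*Accepted classes are accurate.* In this step $S$ is the support of $\mathbf s'$, and constants may depend on $N_0$. If $|S\cup S'|\le M_0$, acceptance implies
$$\|\mathbf x'-\mathbf s'\|_2\le\Gamma(\theta\sqrt\Delta+\|\boldsymbol\xi'\|_2).$$

Otherwise $|S\setminus S'|\ge3$, and we use the crude bound $\|\mathbf x'-\mathbf s'\|_2\le C(\|\mathbf s'\|_2+\|\boldsymbol\xi'\|_2)$. Fix such a pair $(S,S')$ and a site $r$. Choose two sites of $S\setminus S'$ different from $r$. Their columns are independent modulo the span of the columns in $S'$.

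Condition on the noise and on all other amplitudes. For $\mathbf y'$ to lie within $\theta\sqrt\Delta$ of that span, the two chosen amplitudes must lie in an ellipse of area at most $C\Delta$. This has probability at most $C\Delta$, so the expectation of $(s'_r)^2$ on this event is at most $C\Delta$. Summing over the finitely many $r,S,S'$ and combining the two cases gives
$$\mathbb E\left[\|\mathbf x'-\mathbf s'\|_2^2\,\mathbf 1_{\rm accepted}\right]\le C\Delta.\tag{18}$$

*Rejected classes are filled in.* Select each pair of frequencies $\{\mu,-\mu\}$ modulo $2N$ independently with probability $\eta$, and let $\mathbf F_2$ contain the corresponding real rows. By Hoeffding's inequality, there is a selection for which all entries of $\mathbf F_2^{\mathsf T}\mathbf F_2-\eta\mathbf I$ are $O(\sqrt{\log N/N})$. Fix it. It has $(2\eta+o(1))N$ rows, so the total number of measurements is at most $\alpha N$.

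We use the following result [19, Theorem 5 and Sec. 4]. Fix $\epsilon\in(0,1)$ and let $n$ be large. Let $\mathbf B$ be an $n\times n$ matrix of norm one, with entries at most $(\log n)^{-2}$ in modulus. If $\mathbf P$ retains each coordinate independently with probability $\delta\le(\epsilon/100)^4$, then
$$\mathbb E\|\mathbf P\mathbf B\mathbf P\|^p\le\epsilon^p,\qquad p=2\lceil\log n\rceil.$$

Split $\mathbf F_2^{\mathsf T}\mathbf F_2-\eta\mathbf I$ into $N_0^2$ blocks of size $N_1$, indexed by $(r,r')$, and take $\epsilon=\eta/(4N_0)$. Every block has norm at most one. A block of norm at most $\epsilon$ needs no estimate, and the cited result applies to any other block after normalization. By Markov's inequality, with probability tending to one all blocks have norm at most $2\epsilon$ when restricted to the rejected classes.

On the rejected sites we thus have $\mathbf F_2^{\mathsf T}\mathbf F_2\succeq(\eta/2)\mathbf I$. Subtract the accepted estimates from the data of $\mathbf F_2$, and solve for the rejected sites by least squares. The error on those sites is at most
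$$\sqrt{2/\eta}\,\left(\|\boldsymbol\xi\|_2+\|(\hat{\mathbf s}-\mathbf s)_{\rm accepted}\|_2\right).$$
Eq. (18) and the law of large numbers complete the proof. ∎

## VII. CONCLUSION

A reconstruction wave of the kind introduced in [1,2] can be produced with consecutive Fourier measurements and least squares alone. Its progress is guaranteed by a weighted count of the non-zero components already found. This gives exact recovery with an explicit matrix and an excess of order $N^{1/3}$, up to logarithms. The excess is small enough to attain the optimal finite-size scaling of the transition.

Three questions remain open. We do not know whether the exponent $1/3$ is the best possible for efficient decoding of these matrices. We do not know whether the excess in Theorem 2 can be reduced to $N^{1-c}$. Finally, the constant of Theorem 3 inherits the poor conditioning of the small blocks, and we have no Fourier sweep whose noisy error is comparable to that of seeded belief propagation.

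## Appendix A: The balayage of a point

Write $c=(\zeta+\zeta^{-1})/2$ with $0<|\zeta|<1$. For $v=\cos\vartheta_0$,
$$2\left|v-\frac{z+z^{-1}}2\right|=\frac{|z-e^{i\vartheta_0}|\,|z-e^{-i\vartheta_0}|}{|z|}.$$
In the unit disc, the logarithm of the numerator equals its Poisson integral. Evaluating it at $z=\zeta$ gives
$$\log|v-c|+\log|\zeta|=\int_0^{2\pi}\log|v-\cos\vartheta|\,\frac{1-|\zeta|^2}{|e^{i\vartheta}-\zeta|^2}\,\frac{d\vartheta}{2\pi}.$$
This is (8), with $\nu_c$ the image of the Poisson measure under $v'=\cos\vartheta$.

The density of $\nu_c$ relative to $dv'/(\pi\sqrt{1-v'^2})$ is the Poisson kernel averaged over $\pm\vartheta$. For real $c$ it equals
$$\frac{1-\zeta^2}{1-2\zeta v'+\zeta^2}=\frac{\sqrt{c^2-1}}{|c-v'|}.$$
For $c=i\kappa$ we have $\zeta=-ir$ with $\kappa=(1-r^2)/(2r)$, and it equals
$$\frac{1-r^4}{(1-r^2)^2+4r^2v'^2}=\frac{\kappa\sqrt{1+\kappa^2}}{\kappa^2+v'^2}.$$

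## Appendix B: Derivation of the local filter

We prove Lemma 3. Taking $C_0$ large forces $a$ to be as large as we need.

Apply Lemma 1 with the auxiliary period $L=2a^2$, with $d=a^2-a$, and with $t=a^2-u$ modulo $L$. The point $t=d$ becomes $u=a$. The interval $[-d,d-1]$ becomes the arc $[a+1,L-a]$. The weight is
$$w_d=\frac1{\sin(\pi a/L)}\sqrt{\frac{\sin(\pi(a+u)/L)}{\sin(\pi(a-u)/L)}}\le\left(1+\frac C{a^2}\right)\frac L{\pi a}\sqrt{\frac{a+u}{a-u}}.$$
Hence $\Lambda_d\le L\lambda_a+C$. With $n=\max(1,\lceil\Lambda_d/2\rceil)$, we have $D\le Ca^3$ and $\sqrt\beta\ge\sqrt a/L$.

Choose $k=\lceil21L\log a/\sqrt a\rceil$. We obtain an $L$-periodic function $f_0$ with $f_0(a)=1$, $f_0=0$ on $T$, and $|f_0|\le L^{-7}$ on the arc. Its frequencies have modulus at most
$$\frac{n+k}L\le\frac{\lambda_a}2+22\frac{\log a}{\sqrt a}\le\frac12.$$

The trigonometric Remez inequality [20, Sec. 5.1] states that a trigonometric polynomial of degree $n'$, bounded by one outside a set of angular measure $\vartheta\le\pi/2$, is everywhere bounded by $e^{4n'\vartheta}$. Here $n'\le L/2$ and $\vartheta=2\pi(2a+1)/L$, so $|f_0|\le e^{26a}$.

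Now put
$$f(u)=f_0(u)\left(\frac{\sin z}z\right)^a,\qquad z=\frac{\pi(u-a)}{a^{3/2}}.$$
The new factor has modulus at most one, equals one at $u=a$, and decays as $|u|^{-a}$. It raises the largest frequency by $1/(2\sqrt a)$, so the spectrum remains inside $(-\alpha/2,\alpha/2)$ for large $C_0$.

Integers $u\ne a$ with $a\le|u|<L-a$ lie on the arc modulo $L$. There $|f(u)|\le L^{-7}\le|u|^{-7}$. For $|u|\ge L-a$ we have $|u-a|\ge\max(a^2,|u|/2)$, so $|z|\ge|u|^{1/4}$ and
$$|f(u)|\le e^{26a}|u|^{-a/4}\le|u|^{-7}.$$
This proves the lemma. ∎
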